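\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=2cm]{geometry}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\supp}{supp}

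\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Collapse and loss of the distinguished realisation for the Dirac-Coulomb-Breit Hamiltonian of heavy atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dirac operator of one electron in the field of a point nucleus has a distinguished self-adjoint realisation for every nuclear charge $Z\leqslant 137$. We prove that this fails as soon as a second electron is coupled to the first by the Coulomb-Breit interaction. For $Z\geqslant 119$, every symmetric realisation with finite potential energy has infinite deficiency indices, for any number $N\geqslant2$ of electrons and also for molecules. For two-electron ions with $84\leqslant Z\leqslant 118$, every self-adjoint realisation has an infinite-dimensional invariant subspace of states in which both electrons fall into the nucleus at an explicit rate. For $Z\geqslant 49$ no Hardy inequality holds at the nucleus. The cause is a triple collision, governed by an exactly solvable zero mode of the Hamiltonian at infinite momentum. It occurs however weak the coupling between the electrons is.

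\textbf{Mathematics Subject Classification (2020).} 47B25; 35Q41; 81Q10; 81V45.

\textbf{Keywords.} Dirac-Coulomb-Breit operator, Breit equation, self-adjoint extensions, fall to the centre
\end{abstract}

\section{Introduction}

The states of two relativistic electrons form the Hilbert space
\begin{equation}
 \cH\;:=\;L^2(\R^3,\C^4)\wedge L^2(\R^3,\C^4)\;\subset\;L^2(\R^6,\C^4\otimes\C^4)\,.
\end{equation}
In units $c=\hbar=m=1$, and with a point nucleus fixed at the origin, each electron carries the Dirac-Coulomb operator
\begin{equation}
 h\;:=\;-\ii\,\bm{\alpha}\cdot\bm{\nabla}+\beta-\frac{\nu}{|x|}\,,\qquad
 \alpha^l=\begin{pmatrix}0&\sigma^l\\ \sigma^l&0\end{pmatrix},\quad
 \beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{equation}
where $\sigma^1,\sigma^2,\sigma^3$ are the Pauli matrices. The electrons interact through the Coulomb-Breit potential
\begin{equation}
 W(r)\;:=\;\frac{\kappa}{|r|}\Big(1-\frac{\bm{\alpha}_1\cdot\bm{\alpha}_2}{2}-\frac{(\bm{\alpha}_1\cdot r)(\bm{\alpha}_2\cdot r)}{2|r|^2}\Big),
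\end{equation}
in which lower indices label the electrons. The Dirac-Coulomb-Breit Hamiltonian is
\begin{equation}\label{eq:H}
\begin{split}
 H\;&:=\;h_1+h_2+W(x_1-x_2)\,,\\
 \cD(H)\;&:=\;\cH\cap C^\infty_0(\{x_1\neq0,\;x_2\neq0,\;x_1\neq x_2\})\,.
\end{split}
\end{equation}
The physical couplings are $\kappa=\alpha_{\mathrm f}\approx1/137.036$ and $\nu=Z\alpha_{\mathrm f}$.

This operator goes back to Breit \cite{Breit}; see also \cite[Section 38]{BS}. Its compressions to positive-energy subspaces are a standard tool of relativistic atomic and molecular physics \cite{FJM}. The operator $H$ is symmetric and commutes with the anti-unitary time reversal $\Theta$, so it has self-adjoint extensions. We ask whether a physical criterion selects one of them, and how they behave at the nucleus.

For a single electron the answer is complete \cite{Thaller,KW}.

\begin{thm}[One electron]\label{thm:recap}
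Let $\nu>0$ and $\cD(h)=C_0^\infty(\R^3\setminus\{0\},\C^4)$. The deficiency indices of $h$ are finite. Moreover:
\begin{itemize}
 \item[(i)] If $\nu\leqslant\frac{\sqrt3}{2}$ $(Z\leqslant118)$, then $h$ is essentially self-adjoint.
 \item[(ii)] If $\frac{\sqrt3}{2}<\nu<1$ $(119\leqslant Z\leqslant137)$, then the indices are $(4,4)$. Exactly one self-adjoint extension $h_D$, called distinguished, has its domain in $\cD(|x|^{-1/2})$. It satisfies $\cD(h_D)\subset H^{1/2}(\R^3,\C^4)$.
\end{itemize}
\end{thm}

The extensions in the critical regime (ii) were classified in \cite{VGT,Hogreve}, and then by Gallone and Michelangeli \cite{GM}, who describe all of them in terms of $h_D$. Their work is our starting point. For general couplings see \cite{DR}.

Much less is known for several electrons, and Derezi\'nski \cite{Derezinski} listed the self-adjointness of many-body Dirac operators as an open problem. The free two-body operator is not elliptic, because a large positive kinetic energy can cancel a large negative one. For this reason the interaction is not a relatively bounded perturbation. Essential self-adjointness for the pure Coulomb interaction and $\nu<\frac{\sqrt3}{2}$ was stated in \cite{OKY}, but Deckert and Oelker \cite{DO} pointed out a gap in the proof. They constructed an extension distinguished by finite potential energy, for the Coulomb interaction and a \emph{bounded} external field.

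We are not aware of a rigorous result on the realisations of \eqref{eq:H} with a point nucleus. On physical grounds one expects the negative energies to dissolve the bound states into the continuum \cite{BR}, and the Breit term is traditionally reserved for first-order perturbation theory \cite{Sucher}. Neither argument says whether $H$ defines a unique dynamics.

Since $\kappa$ is small, one might expect that fixing $h_D$ for each electron settles the matter up to $Z=137$. We show that it does not.

\begin{thm}[Collapse -- informal version]\label{thm:informal}
Let $\kappa=\alpha_{\mathrm f}$ and $\nu=Z\alpha_{\mathrm f}$.
\begin{itemize}
 \item[(i)] If $Z\geqslant119$, there is no distinguished realisation. Every symmetric extension of $H$ whose states have finite potential energy has deficiency indices $(\infty,\infty)$. This includes the one built from $h_D$. The same holds for any number $N\geqslant2$ of electrons and in the presence of further nuclei.
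 \item[(ii)] If $84\leqslant Z\leqslant118$, every self-adjoint realisation of $H$ has states, in every energy interval, in which both electrons fall into the nucleus as $t\to+\infty$. For uranium their distance from the nucleus is of order $t^{-1.76}$.
 \item[(iii)] If $Z\geqslant49$, there are normalised states $\psi$ with arbitrarily small $\|H\psi\|$ in which both electrons are confined to an arbitrarily small ball around the nucleus.
\end{itemize}
\end{thm}

The following picture guides the construction, although the proofs do not rely on it. Let the electrons have very large and opposite kinetic energies, and let them pass the nucleus side by side at distance $b$. The Breit term can reverse both velocities at once at no cost in energy. It therefore acts on the pair like a mass, and allows a heavy nucleus to bind the pair. While the pair is bound, the interaction exerts a torque of order $1/b$, so that the two electrons acquire opposite angular momenta $\pm\eta$ with $\eta\to\infty$. We find $b\sim\eta^{-p}$ with an explicit exponent $p$. The time needed to reach the nucleus is then of order $\int^\infty\eta^{-p}\,\ud\eta$. For the physical couplings, $p$ crosses the value $1$ between $Z=118$ and $Z=119$.

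Section \ref{sec:main} contains the precise statements and deduces the first two from two intermediate propositions. Section \ref{sec:frame} introduces adapted coordinates. In Section \ref{sec:zero} we find the bound state of the pair, and in Section \ref{sec:transport} the equation for its slow contraction. Section \ref{sec:estimates} contains the remainder estimates and completes the proofs.

\textbf{Notation.} Scalar products are anti-linear in the first entry. We write $D_x=-\ii\partial_x$ for any real variable $x$, and $\{A,B\}=AB+BA$. The spin matrices are $\Sigma^l=\diag(\sigma^l,\sigma^l)$, and $\Theta\psi=\Sigma^2_1\Sigma^2_2\overline{\psi}$. We denote by $P$ the orthogonal projection of $L^2(\R^6,\C^4\otimes\C^4)$ onto $\cH$, and set $\rho:=|x_1|+|x_2|$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants.

\section{Collapsing states and main results}\label{sec:main}

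Throughout we assume
\begin{equation}\label{eq:standing}
 0<\kappa\leqslant1\,,\qquad \nu>0\,,\qquad 8\nu^2>1+\kappa^2\,.
\end{equation}
Then there is a unique $\lambda>\frac12$ such that
\begin{equation}\label{eq:lambda}
 4\nu^2\;=\;\lambda+\frac{3\kappa^2}{4(\lambda+1)}\,,
\end{equation}
because the right-hand side is increasing in $\lambda$. We set
\begin{equation}\label{eq:p}
 q\;:=\;\frac{3\kappa^2}{4(\lambda+1)^2}\,,\qquad
 p\;:=\;\frac{2\lambda}{2\lambda+3}\cdot\frac{3+q}{1-q}-1\,.
\end{equation}
These numbers satisfy $0<q<\frac13$ and
\begin{equation}\label{eq:pfacts}
 \frac{4\lambda-3}{2\lambda+3}<p<3\,,\qquad\qquad p>1\;\Longleftrightarrow\;4\nu^2>\frac{3+q}{1+3q}\,.
\end{equation}
Indeed, the lower bound follows from $q>0$. If $\lambda\geqslant1$, then $q\leqslant\frac3{16}$ and the two factors in \eqref{eq:p} are smaller than $1$ and $4$. If $\lambda<1$, they are smaller than $\frac25$ and $5$. Finally, $p>1$ means $\lambda(1+3q)>3(1-q)$, and $4\nu^2=\lambda(1+q)+q$.

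In particular $p>\frac12$ when $\lambda>\frac32$. Also, $p>1$ \emph{whenever} $\nu\geqslant\frac{\sqrt3}{2}$, regardless of $\kappa$.

Two constructions carry the argument. Their proofs occupy Sections \ref{sec:frame}--\ref{sec:estimates}. The first produces states with a non-zero probability current into the triple collision $\rho=0$.

\begin{prop}\label{prop:flux}
Let $p>1$ and $\varepsilon>0$. There are functions $\psi_n\in\cD(H)$ and $F_n,E_n\in\cH$, $n\geqslant2$, supported in $\{\rho\leqslant\varepsilon\}$ and depending linearly on $\chi\in C_0^\infty(\R)$, with $H\psi_n=F_n+E_n$ and the following properties as $n\to\infty$:
\begin{itemize}
 \item[(i)] $\psi_n$ and $F_n$ converge in $\cH$, to limits $\psi$ and $F$;
 \item[(ii)] $\|\rho^{1/2}E_n\|\to0$;
 \item[(iii)] $\langle\psi,E_n\rangle\to\ii\|\chi\|^2_{L^2(\R)}$.
\end{itemize}
\end{prop}

The second produces approximate solutions of the evolution equation which shrink to the triple collision.

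\begin{prop}\label{prop:packets}
Let $\lambda>\frac32$ and $p<1$. For $\chi,f\in C_0^\infty(\R)$ there is a family $\Psi_{\chi,f}(t)\in\cD(H)$, defined and smooth for large $t$, such that, as $t\to+\infty$:
\begin{itemize}
 \item[(i)] $\|(H-\ii\partial_t)\Psi_{\chi,f}(t)\|=O(t^{-p/(1-p)})$;
 \item[(ii)] $\Psi_{\chi,f}(t+t')=\Psi_{\chi,f(\cdot+t')}(t)$ for each $t'\in\R$;
 \item[(iii)] $\langle\Psi_{\chi,f}(t),\Psi_{\tilde\chi,\tilde f}(t)\rangle\to\langle\chi,\tilde\chi\rangle\langle f,\tilde f\rangle$;
 \item[(iv)] $\lim_{K\to\infty}\limsup_{t\to+\infty}\|\mathbf{1}_{\{\rho>Kt^{-p/(1-p)}\}}\Psi_{\chi,f}(t)\|=0$.
\end{itemize}
\end{prop}

For the first theorem, let $H^{(N)}$ be the analogue of \eqref{eq:H} for $N\geqslant2$ electrons, with the interaction $W$ for each pair. We allow finitely many point nuclei at distinct positions. One of them sits at the origin and has coupling $\nu$, and the others have arbitrary real couplings. The domain of $H^{(N)}$ consists of the smooth antisymmetric functions with compact support away from all collisions.

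\begin{thm}[No distinguished realisation]\label{thm:deficiency}
Let $p>1$, which is the case if $\nu\geqslant\frac{\sqrt3}{2}$. Let $S$ be a symmetric extension of $H^{(N)}$ such that
\begin{equation}\label{eq:finitepot}
 (|x_1|+|x_2|)^{-1/2}\phi\in L^2\qquad\text{for all }\phi\in\cD(S)\,.
\end{equation}
Then $S$ has deficiency indices $(\infty,\infty)$. In particular, no self-adjoint extension of $H^{(N)}$ has a core contained in $\cD(|x_1|^{-1/2})$ or in $H^{1/2}(\R^{3N})$.
\end{thm}

\begin{thm}[Fall to the centre]\label{thm:fall}
Let $\lambda>\frac32$ and $p<1$, and let $\widetilde H$ be any self-adjoint extension of $H$. There is a closed subspace $\cH_{\mathrm{coll}}\subset\cH$ which reduces $\widetilde H$, on which $\widetilde H$ has absolutely continuous spectrum $\R$ of uniformly infinite multiplicity, and such that
\begin{equation}\label{eq:fall}
 \lim_{K\to\infty}\limsup_{t\to+\infty}\big\|\mathbf{1}_{\{\rho>Kt^{-p/(1-p)}\}}\,e^{-\ii t\widetilde H}\psi\big\|\;=\;0\qquad\text{for all }\psi\in\cH_{\mathrm{coll}}\,.
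\end{equation}
\end{thm}

\begin{thm}[No Hardy inequality]\label{thm:hardy}
Assume only \eqref{eq:standing}. For every $\varepsilon>0$ there is $\psi\in\cD(H)$, supported in $\{\rho\leqslant\varepsilon\}$, with $\|\psi\|=1$ and $\|H\psi\|\leqslant\varepsilon$. Hence an inequality $\|V(\rho)\psi\|\lesssim\|H\psi\|+\|\psi\|$ cannot hold on $\cD(H)$ if $V(\rho)\to\infty$ as $\rho\downarrow0$.
\end{thm}

Theorem \ref{thm:hardy} is proved in Section \ref{sec:estimates}. The other two follow from the propositions.

\begin{proof}[Proof of Theorem \ref{thm:deficiency}]
Suppose first that $H^{(N)}=H$, and take $\psi_n$ from Proposition \ref{prop:flux}. For $\phi\in\cD(S)$ we have
\[
 \langle S\phi,\psi_n\rangle\;=\;\langle\phi,F_n\rangle+\langle\rho^{-1/2}\phi,\rho^{1/2}E_n\rangle\,.
\]
In the limit, $\langle S\phi,\psi\rangle=\langle\phi,F\rangle$. Thus $\psi\in\cD(S^*)$ and $S^*\psi=F$. Since $\psi_n\in\cD(S)$,
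\[
 \langle F,\psi\rangle\;=\;\lim_{n}\langle\psi,H\psi_n\rangle\;=\;\langle\psi,F\rangle+\ii\|\chi\|^2\,,
\]
that is, $\mathrm{Im}\langle\psi,S^*\psi\rangle=-\frac12\|\chi\|^2$. Let $\psi_\pm\in\ker(S^*\mp\ii)$ be the components of $\psi$ in von Neumann's decomposition of $\cD(S^*)$ \cite[Section X.1]{RS}. Then $\mathrm{Im}\langle\psi,S^*\psi\rangle=\|\psi_+\|^2-\|\psi_-\|^2$. The linear map $\chi\mapsto\psi_-$ is therefore injective, and $\dim\ker(S^*+\ii)=\infty$. The sequences $\Theta\psi_n$, built from $\overline\chi$, satisfy Proposition \ref{prop:flux} with the opposite sign in (iii). They give $\dim\ker(S^*-\ii)=\infty$.

In the general case choose $\varepsilon$ so that the closed ball $\overline{B}_\varepsilon$ about the origin contains no other nucleus. Let $\phi_3,\dots,\phi_N$ be normalised test spinors whose supports are disjoint from each other, from $\overline{B}_\varepsilon$, and from the nuclei. Put $\phi_\otimes=\phi_3\otimes\dots\otimes\phi_N$. All potentials not contained in $H$ are bounded on the support of $\psi_n\otimes\phi_\otimes$, uniformly in $n$. Hence $H^{(N)}(\psi_n\otimes\phi_\otimes)-E_n\otimes\phi_\otimes$ converges in $L^2$. Antisymmetrisation produces $N!/2$ copies with disjoint supports, so it only multiplies all scalar products by a positive constant. The preceding argument applies unchanged.

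For the last statement, suppose that a self-adjoint extension had such a core. Its restriction to the sum of this core and $\cD(H^{(N)})$ would be essentially self-adjoint. It would also satisfy \eqref{eq:finitepot}, because $H^{1/2}\subset\cD(|x_1|^{-1/2})$ by Kato's inequality. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fall}]
We use Cook's method. Since $p>\frac12$, the bound in Proposition \ref{prop:packets}(i) is integrable at infinity. Hence
\[
 \Omega(\chi\otimes f)\;:=\;\lim_{t\to+\infty}e^{\ii t\widetilde H}\Psi_{\chi,f}(t)
\]
exists. By (iii), $\Omega$ extends to an isometry from $L^2(\R)\otimes L^2(\R)$ into $\cH$. By (ii), it intertwines the translations in the second factor with $e^{-\ii t\widetilde H}$. Its range $\cH_{\mathrm{coll}}$ thus has the stated spectral properties. The vectors satisfying \eqref{eq:fall} form a closed subspace, which by (iv) contains every $\Omega(\chi\otimes f)$.
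\end{proof}

\begin{rem}
For $\kappa=\alpha_{\mathrm f}$ one has $0<4\nu^2-\lambda<3\cdot10^{-5}$ and $q<2\cdot10^{-5}$. The values of $4\nu^2$ for $Z=49,\,84,\,118,\,119$ are $0.5114$, $1.5030$, $2.9659$, $3.0164$. Together with \eqref{eq:pfacts}, this gives the ranges in Theorem \ref{thm:informal}. For $Z=92$ one finds $p/(1-p)\approx1.76$.
\end{rem}

\begin{rem}
Let $\frac{\sqrt3}{2}<\nu<1$. Since $\cD(h_D)\subset H^{1/2}\subset L^3$, the Hardy-Littlewood-Sobolev inequality shows that $W$ is defined on the algebraic product $\cD(h_D)\wedge\cD(h_D)$. Thus $(h_D)_1+(h_D)_2+W$ is symmetric on $\cD(H)+\cD(h_D)\wedge\cD(h_D)$, and Theorem \ref{thm:deficiency} applies to it. For $\kappa=0$ the same operator is essentially self-adjoint.

Condition \eqref{eq:finitepot} is also satisfied by all functions that vanish near $\rho=0$. No choice of boundary conditions at the double collisions, such as those of \cite{GM}, therefore removes the deficiency. Finally, for each $\kappa$, \eqref{eq:pfacts} gives $p>1$ also for $\nu$ slightly below $\frac{\sqrt3}{2}$. There $h$ is essentially self-adjoint, but the two-electron operator is not essentially self-adjoint on $\cH\cap C_0^\infty(\R^6)$.
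\end{rem}

\section{The Hamiltonian in the moving frame}\label{sec:frame}

We work in $L^2(\R^6,\C^4\otimes\C^4)$ and antisymmetrise at the end. A pair of linearly independent vectors can be written uniquely as
\begin{equation}
 x_1=e^{s+u/2}g\,\omega_1\,,\quad x_2=e^{s-u/2}g\,\omega_2\,,\qquad
 \omega_{1,2}=(\cos\delta,\mp\sin\delta,0)\,,\quad\delta=\tfrac{\theta}{2}\,,
\end{equation}
with $s,u\in\R$, $\theta\in(0,\pi)$ and $g\in SO(3)$. Lebesgue measure becomes $e^{6s}\sin\theta\,\ud s\,\ud u\,\ud\theta\,\ud g$, for a suitably normalised Haar measure $\ud g$. We set $R:=e^s$. Then $\rho=2R\cosh\frac u2$ and
\begin{equation}
 x_1-x_2=2R\,g\,\bm d\,,\qquad \bm d:=(\sinh\tfrac u2\cos\delta,\,-\cosh\tfrac u2\sin\delta,\,0)\,.
\end{equation}

Let $\Rot(\omega,a)$ be the rotation by the angle $a$ about the unit vector $\omega$, and let $\Lambda(\Rot(\omega,a))=\pm e^{-\ii a\,\bm\Sigma\cdot\omega/2}$ be its action on spinors. Let $Y_l$ be the vector field on $SO(3)$ that generates $g\mapsto g\Rot(e_l,a)$, and put $J_l=-\ii Y_l$. With $\sZ:=\Sigma_1^3-\Sigma_2^3$, the substitution
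\begin{equation}\label{eq:unitary}
 \psi\;=\;e^{-3s}(\sin\theta)^{-1/2}\,\big(\Lambda(g)\otimes\Lambda(g)\big)\,e^{\ii\delta\sZ/2}\,\Psi
\end{equation}
is single-valued and unitary onto $L^2(\ud s\,\ud u\,\ud\theta\,\ud g)$. We identify $\psi$ with $\Psi$. The substitution refers the spin of electron $j$ to the frame $g\Rot(e_3,\mp\delta)$, whose first vector is $x_j/|x_j|$ and whose third vector is normal to the plane of $x_1,x_2$.

\begin{lem}\label{lem:frame}
In these coordinates $H=R^{-1/2}\cL R^{-1/2}+\beta_1+\beta_2$, where
\begin{equation}\label{eq:L}
\begin{split}
 \cL\;=\;&\tfrac12\big\{e^{-u/2},\,\alpha_1^1(D_u+\tfrac12D_s)-\alpha_1^2D_\theta\big\}\\
 -\;&\tfrac12\big\{e^{u/2},\,\alpha_2^1(D_u-\tfrac12D_s)-\alpha_2^2D_\theta\big\}+M(u,\theta)
\end{split}
\end{equation}
and
\begin{equation}\label{eq:M}
\begin{split}
 M\;=\;&-2\nu\cosh\tfrac u2+e^{-\ii\delta\sZ/2}\,W(2\bm d)\,e^{\ii\delta\sZ/2}+\tfrac12\big(e^{-u/2}\alpha_1^2+e^{u/2}\alpha_2^2\big)J_3\\
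 &+\frac{1}{\sin\theta}\Big(e^{-u/2}\alpha_1^3\big(\tfrac12\Sigma_2^1-\omega_2\cdot\bm J\big)-e^{u/2}\alpha_2^3\big(\tfrac12\Sigma_1^1-\omega_1\cdot\bm J\big)\Big).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
To move one electron out of the plane while the other stays fixed, one rotates the whole configuration about the other electron's position vector. Hence the components of the gradients in the two frames are
\[
\begin{split}
 |x_1|\bm\nabla_1&=\Big(\tfrac12\partial_s+\partial_u,\;-\partial_\theta+\tfrac12Y_3,\;-\frac{\omega_2\cdot\bm Y}{\sin\theta}\Big),\\
 |x_2|\bm\nabla_2&=\Big(\tfrac12\partial_s-\partial_u,\;\partial_\theta+\tfrac12Y_3,\;\frac{\omega_1\cdot\bm Y}{\sin\theta}\Big).
\end{split}
\]
This gives all first-order terms. A formally symmetric operator $\sum C_lD_l+C$ with Hermitian $C_l$ equals $\frac12\sum\{C_l,D_l\}+\frac12(C+C^*)$. It thus remains to find the Hermitian part of the terms in which a derivative hits the prefactor in \eqref{eq:unitary}.

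The scalar factor gives anti-Hermitian terms. Acting on the spin factor, the second component of $|x_j|\bm\nabla_j$ gives $-\frac{\ii}{2}\Sigma_j^3$. The field $\omega_2\cdot\bm Y$ gives $-\frac{\ii}{2}(\Sigma_2^1+\bm\Sigma_1\cdot\omega)$ with some $\omega\perp e_3$, and symmetrically for $\omega_1\cdot\bm Y$. The matrix $\alpha_j^l\Sigma_j^{l'}$ is anti-Hermitian when $l\neq l'$. So only the terms $\alpha_1^3\Sigma_2^1$ and $\alpha_2^3\Sigma_1^1$ survive, with the coefficients shown in \eqref{eq:M}. The potentials give the first two terms of \eqref{eq:M}.
\end{proof}

From now on the dependence on $g$ is restricted to the space $\cV\subset L^2(SO(3))$ spanned by the matrix entries $g_{31},g_{32},g_{33}$. Right translations act on $\cV$ by the three-dimensional vector representation, with Hermitian generators $J_l$. Thus $M$ is a smooth Hermitian matrix function on $\C^4\otimes\C^4\otimes\cV$.

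Our states will concentrate at $u=0$ and $\theta=\theta_*=2\delta_*$, where
\begin{equation}\label{eq:thetastar}
 \sin\delta_*\;:=\;\frac{\kappa}{4\nu(\lambda+1)}\;\in\;(0,1)\,,\qquad\mu\;:=\;\frac{\kappa}{2\sin\delta_*}\;=\;2\nu(\lambda+1)\,.
\end{equation}
By \eqref{eq:lambda} and \eqref{eq:p},
\begin{equation}\label{eq:relations}
 12\nu^2\sin^2\delta_*=q\,,\qquad 2\nu-3\mu\sin^2\delta_*=\frac{\lambda}{2\nu}\,.
\end{equation}
Put $\vartheta=\theta-\theta_*$ and take the Fourier transform in $(u,\vartheta)$, with dual variables $(\xi,\eta)$. On the half-space $\eta>0$ we introduce the variables $(y,\tau,\eta)$ by
\begin{equation}\label{eq:variables}
 \xi=\eta\sinh\tau\,,\qquad R=b\cosh\tau\,,\qquad b:=e^y\eta^{-p}\,.
\end{equation}
With $k:=\eta\cosh\tau$ we have $\ud s\,\ud\xi\,\ud\eta=k\,\ud y\,\ud\tau\,\ud\eta$. We identify an \emph{amplitude} $w(y,\tau,\eta)$ with the function of $(s,u,\vartheta)\in\R^3$ whose Fourier transform is $k^{-1/2}w$ for $\eta>0$ and zero otherwise. This identification is isometric. By the chain rule, $D_s$ acts on amplitudes as $D_y$, and multiplication by $u$ and $\vartheta$ acts as
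\begin{equation}\label{eq:uhat}
\begin{split}
 \hat u\;&=\;k^{-1}\tanh\tau\,D_y-k^{-1/2}D_\tau k^{-1/2}\,,\\
 \hat\vartheta\;&=\;-D_\eta-\eta^{-1}(\tanh^2\tau+p)D_y+\tfrac12\eta^{-1}\{\tanh\tau,D_\tau\}\,.
\end{split}
\end{equation}

The exchange of $x_1$ and $x_2$ is the map $(s,u,\theta,g)\mapsto(s,-u,\theta,g\Rot(e_1,\pi))$. It replaces the frame of each electron by that of the other, multiplied on the right by $\Rot(e_1,\pi)$. Therefore, on amplitudes,
\begin{equation}\label{eq:exchange}
 P=\tfrac12(1-X)\,,\qquad (Xw)(y,\tau,\eta)=(\mathsf X\otimes\varrho)\,w(y,-\tau,\eta)\,.
\end{equation}
Here $\mathsf X$ is a constant unitary matrix on $\C^4\otimes\C^4$, and $\varrho$ is the right translation by $\Rot(e_1,\pi)$ on $\cV$. In particular $P$ acts on functions of $\tau$ alone.

\section{The zero mode}\label{sec:zero}

Define $\varphi(\tau)\in(-\pi,0)$ by $\cos\varphi=\tanh\tau$ and $\sin\varphi=-\sech\tau$. Then $\varphi'=\sech\tau$ and $(\xi,-\eta,0)=k\bm v$, where $\bm v=(\cos\varphi,\sin\varphi,0)$. Let $\bm v^\perp=(-\sin\varphi,\cos\varphi,0)$, $\alpha_j^\parallel=\bm\alpha_j\cdot\bm v$, $\alpha_j^\perp=\bm\alpha_j\cdot\bm v^\perp$, and
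\[
 \sN=\alpha_1^\parallel-\alpha_2^\parallel\,,\quad \sS=\tfrac12(\alpha_1^\parallel+\alpha_2^\parallel)\,,\quad
 \sN^\perp=\alpha_1^\perp-\alpha_2^\perp\,,\quad \sS^\perp=\tfrac12(\alpha_1^\perp+\alpha_2^\perp)\,.
\]
The leading part of $\cL$ for large $\eta$ is $k\sN$. The orthogonal projection onto its kernel is
\[
 \Pi\;:=\;1-\tfrac14\sN^2\;=\;\tfrac12(1+\alpha_1^\parallel\alpha_2^\parallel)\,.
\]
The matrices $\alpha_j^\perp$, $\alpha_j^3$ and $\beta_j$ anticommute with $\alpha_1^\parallel\alpha_2^\parallel$. Hence
\begin{equation}\label{eq:flip}
 \Pi\alpha_j^\perp\Pi=\Pi\alpha_j^3\Pi=\Pi\beta_j\Pi=0\,.
\end{equation}
The anticommutation relations and $\alpha_j^\parallel\alpha_j^\perp=\ii\Sigma_j^3$ also give
\begin{equation}\label{eq:alg1}
 \sN\sS=\sN^\perp\sS^\perp=\sS^\perp\sN^\perp=0\,,\quad \sN\sS^\perp=-\sN^\perp\sS\,,\quad \sN\sN^\perp=-4\sS^\perp\sS\,,\quad \sN\sS^\perp\Pi=\ii\sZ\Pi\,,
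\end{equation}
and consequently
\begin{equation}\label{eq:alg2}
 \sS^\perp\sN\sS^\perp=\sN^\perp\sN\sN^\perp=0\,,\qquad \sS^\perp\sN\sN^\perp+\sN^\perp\sN\sS^\perp=-4\sS\,.
\end{equation}

The operator $\cL$ conserves the chirality of each electron. On the \emph{right-handed sector}, where $\bm\alpha_j=\bm\Sigma_j$ for $j=1,2$, the spinor space is $\C^2\otimes\C^2$ and the $\alpha_j^l$ are Pauli matrices. There the range of $\Pi$ has the orthonormal basis
\[
 \zeta_1=\tfrac1{\sqrt2}\big(e^{-\ii\varphi}|{\uparrow\uparrow}\rangle+e^{\ii\varphi}|{\downarrow\downarrow}\rangle\big)\,,\qquad
 \zeta_2=\tfrac1{\sqrt2}\big(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle\big)\,,
\]
and $\sS$ interchanges $\zeta_1$ and $\zeta_2$. We call a function of $\tau$ \emph{polarised} if it takes values in $\mathrm{span}\{\zeta_1(\tau),\zeta_2\}\otimes\cV$. Diagonal matrices refer to this basis.

\begin{lem}\label{lem:compression}
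On polarised functions, the matrix $\fm(u,\theta,a):=\Pi\,e^{\ii a\sZ/2}M(u,\theta)\,e^{-\ii a\sZ/2}\,\Pi$ equals
\begin{equation}\label{eq:m}
\begin{split}
 &-2\nu\cosh\tfrac u2+\frac{\kappa}{2|\bm d|}\diag\Big(\frac{(\bm v^\perp\cdot\bm d)^2}{|\bm d|^2},\;3\sin^2(\delta-a)\Big)\\
 &+\tfrac12\big(e^{-u/2}\sin(\varphi+a)+e^{u/2}\sin(\varphi-a)\big)\sS J_3\\
 &+\frac{e^{u/2}\sin(\varphi+a)-e^{-u/2}\sin(\varphi-a)}{2\sin\theta}\;\Pi\alpha_1^3\alpha_2^\perp\Pi\,.
\end{split}
\end{equation}
Its partial derivatives at $(u,\theta,a)=(0,\theta_*,0)$ satisfy
\begin{equation}\label{eq:mder}
\begin{split}
 \fm_\theta&=-\tfrac12\mu\cot\delta_*\,\diag(\tanh^2\tau,\,-3\sin^2\delta_*)\,,\\
 \tanh\tau\;\fm_u+\tfrac12\sech\tau\;\fm_a&=-\mu\cot\delta_*\,\sech\tau\,\diag(\tanh^2\tau,\,3\sin^2\delta_*)\,.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
In the right-handed sector, $|r|W(r)/\kappa$ has the eigenvalue $3$ on the singlet, $1$ on the triplet state with zero spin along $r$, and $0$ on the other two triplet states. The triplet states with zero spin along two unit vectors $\omega,\omega'$ have squared overlap $(\omega\cdot\omega')^2$. Now $\zeta_1$ and $\zeta_2$ are the triplet states with zero spin along $\bm v^\perp$ and $e_3$, and $e_3\perp\bm d$. The matrix $e^{\ii(\delta-a)\sZ/2}$ fixes $\zeta_1$. It maps $\zeta_2$ to $\cos(\delta-a)\,\zeta_2$ plus $\ii\sin(\delta-a)$ times the singlet. This gives the first line of \eqref{eq:m}.

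With $\varphi_{1,2}=\varphi\pm a$, conjugation by $e^{\ii a\sZ/2}$ acts as
\[
 \alpha_j^1\mapsto\cos\varphi_j\,\alpha_j^\parallel-\sin\varphi_j\,\alpha_j^\perp\,,\qquad
 \alpha_j^2\mapsto\sin\varphi_j\,\alpha_j^\parallel+\cos\varphi_j\,\alpha_j^\perp\,,\qquad\alpha_j^3\mapsto\alpha_j^3\,.
\]
Moreover $\alpha_1^\parallel\Pi=\alpha_2^\parallel\Pi=\sS$. In this sector $\alpha_j^3=\ii\alpha_j^\perp\alpha_j^\parallel$, so that $\Pi\alpha_1^3\alpha_2^\perp\Pi=\Pi\alpha_2^3\alpha_1^\perp\Pi$. Together with \eqref{eq:flip}, this gives the other two lines.

The second line of \eqref{eq:m} has vanishing first derivatives at $u=a=0$. The third line vanishes there for every $\theta$, and its contribution to the second formula in \eqref{eq:mder} is proportional to $\tanh\tau\sin\varphi+\sech\tau\cos\varphi=0$. For the first line, note that at $u=0$
\[
 |\bm d|=\sin\delta\,,\quad\partial_u|\bm d|=0\,,\quad\frac{(\bm v^\perp\cdot\bm d)^2}{|\bm d|^2}=\cos^2\varphi\,,\quad
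 \partial_u\frac{(\bm v^\perp\cdot\bm d)^2}{|\bm d|^2}=\cot\delta\,\sin\varphi\cos\varphi\,.
\]
Now \eqref{eq:mder} follows by differentiation.
\end{proof}

Let $M_0=M(0,\theta_*)$ and $\cK:=\Pi\big(\frac12\{\sS,D_\tau\}+M_0\big)\Pi$. We have $\sS'=\sech\tau\,\sS^\perp$, hence $\Pi\sS'\Pi=0$, and also $\Pi\zeta_j'=0$. By \eqref{eq:m} and \eqref{eq:relations}, $\cK$ acts on the two components of a polarised function as
\begin{equation}\label{eq:K}
 \cK\;=\;e^{\ii\varphi J_3}\begin{pmatrix}\mu\tanh^2\tau-2\nu&D_\tau\\ D_\tau&-\lambda/(2\nu)\end{pmatrix}e^{-\ii\varphi J_3}\,.
\end{equation}
This is a one-dimensional Dirac operator which reduces to a P\"oschl-Teller problem \cite{PT}. We say that a smooth function of $\tau$ \emph{has decay} $\lambda'\in\R$ if it and all its derivatives are $O(e^{-\lambda'|\tau|})$.

\begin{lem}\label{lem:zero}
For $z\in\cV$ let
\[
 \Phi_z(\tau)\;:=\;f_0(\tau)\big(\zeta_1+2\ii\nu\tanh\tau\,\zeta_2\big)\otimes e^{\ii\varphi J_3}z\,,\qquad f_0:=C_0\sech^\lambda\tau\,,
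\]
where $C_0>0$ is such that $\|\Phi_z\|_{L^2(\ud\tau)}=\|z\|$.
\begin{itemize}
 \item[(i)] $\cK\Phi_z=0$, and $\langle\Phi_{z'}(\tau),\sS\Phi_z(\tau)\rangle=0$ for all $z,z',\tau$.
 \item[(ii)] Let $0<\lambda'<\lambda$. If $G$ is polarised, has decay $\lambda'$, and is orthogonal to all $\Phi_z$, then $G=\cK F$ for some polarised $F$ with decay $\lambda'$.
 \item[(iii)] Every orthonormal basis of $\cV$ contains a vector $z$ with $P\Phi_z\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Use $f_0'=-\lambda\tanh\tau\,f_0$, $(\tanh\tau\,f_0)'=(1-(\lambda+1)\tanh^2\tau)f_0$, and $\mu=2\nu(\lambda+1)$. The second claim holds because the coefficient of $\zeta_1$ is real and that of $\zeta_2$ is imaginary.

(ii) Remove the factor $e^{\ii\varphi J_3}$, and let $G_1,G_2$ and $F_1,F_2$ be the resulting $\cV$-valued components. The second row of \eqref{eq:K} gives $F_2=\frac{2\nu}{\lambda}(D_\tau F_1-G_2)$. The first row then becomes
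\[
 -F_1''+\big(\lambda^2-\lambda(\lambda+1)\sech^2\tau\big)F_1\;=\;G_0\;:=\;\tfrac{\lambda}{2\nu}G_1+D_\tau G_2\,.
\]
The function $f_0$ solves the homogeneous equation. After an integration by parts, the orthogonality assumption reads $\int_\R f_0G_0=0$. A solution is therefore
\[
 F_1(\tau)=f_0(\tau)\int_0^\tau f_0(\tau')^{-2}\int_{\tau'}^{\infty}f_0\,G_0\,\ud\tau''\,\ud\tau'\,.
\]
The inner integral is $O(e^{-(\lambda+\lambda')|\tau'|})$ at both ends of the line. Hence $F_1$ and $F_1'$ are $O(e^{-\lambda'|\tau|})$. The equation gives the same bound for the higher derivatives and for $F_2$.

(iii) Otherwise $\sum_z\langle\Phi_z,X\Phi_z\rangle=3$, where the sum runs over the basis. The operator $e^{-\ii\varphi(\tau)J_3}\varrho\,e^{\ii\varphi(-\tau)J_3}$ represents a rotation by $\pi$, so its trace on $\cV$ is $-1$. By \eqref{eq:exchange} and the Cauchy-Schwarz inequality, the sum has modulus at most $1$.
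\end{proof}

\section{The transport equation}\label{sec:transport}

To treat the stationary and the time-dependent problem together, we let $\ell\in\{0,1\}$ and put
\[
 \cL_\ell\;:=\;\cL+\ell\,\cM_*\,,\qquad\cM_*\;:=\;b\cosh\tau\,(\beta_1+\beta_2+D_t)\,.
\]
Thus $R^{-1/2}\cL_\ell R^{-1/2}$ equals $H-\beta_1-\beta_2$ for $\ell=0$, and $H-\ii\partial_t$ for $\ell=1$.

We expand the coefficients of \eqref{eq:L} at $u=\vartheta=0$. Let $M_u,M_\theta$ be the derivatives of $M$ at that point, and define the constant matrices
\[
 \mathsf A=\tfrac12(\alpha_1^1+\alpha_2^1)=\tanh\tau\,\sS+\sech\tau\,\sS^\perp\,,\qquad
 \mathsf B=\alpha_1^1-\alpha_2^1=\tanh\tau\,\sN+\sech\tau\,\sN^\perp\,.
\]
Then $\cL=\frac12\{\cosh\frac u2,\,k\sN+\mathsf AD_s\}-\frac12\{\sinh\frac u2,\,2k\sS+\frac12\mathsf BD_s\}+M$. The truncation we use is
\[
 \cL^\sharp\;:=\;k\sN+\cM\,,\qquad\cM\;:=\;\cM_0+\cM_1+\cM_2+\ell\,\cM_*\,,
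\]
where
\begin{equation}\label{eq:Mj}
\begin{split}
 \cM_0&=\mathsf AD_y-\tfrac12\{\hat u,k\sS\}+M_0\;=\;\sech\tau\,\sS^\perp D_y+\tfrac12\{\sS,D_\tau\}+M_0\,,\\
 \cM_1&=-\tfrac14\mathsf B\,\hat u\,D_y+\tfrac1{16}\{\hat u^2,k\sN\}+M_u\hat u+M_\theta\hat\vartheta\,,\\
 \cM_2&=\tfrac18\mathsf A\,\hat u^2D_y-\tfrac1{48}\{\hat u^3,k\sS\}\,.
\end{split}
\end{equation}
In the variables $(s,u,\theta)$, Taylor's theorem gives, locally uniformly in $(u,\theta)$,
\begin{equation}\label{eq:taylor}
 \cL_\ell-\cL^\sharp\;=\;O(u^4)D_u+O(u^4)D_\theta+O(u^3)D_s+O(u^2+\vartheta^2)\,.
\end{equation}

The following bookkeeping separates the terms that matter. We give \emph{weight} $1$ to each of the operators
\begin{equation}\label{eq:letters}
 \eta^{-1},\qquad\eta^{-1}D_y,\qquad D_\eta,\qquad\text{and, if $\ell=1$,}\qquad b,\qquad bD_t\,.
\end{equation}
We give weight $-1$ to $D_y$, which is large in the time-dependent problem. A \emph{word} is a product of such operators, and its weight is the sum of their weights. Let $\cA_n$ be the space of operators that can be written as finite sums of products $C(\tau)D_\tau^{\,j}\cO$. Here $\cO$ is a word of weight at least $n$, and the matrix $C$ is bounded together with all its derivatives. Words commute with operators in $\tau$, so $\cA_n\cA_{n'}\subset\cA_{n+n'}$. By \eqref{eq:uhat}, we have $\hat u,\hat\vartheta\in\cA_1$ and $\hat uk,\,k\hat u\in\cA_{-1}$.

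Let $Q:=\sN/(4k)$, so that $k\sN Q=1-\Pi$. From \eqref{eq:Mj},
\begin{equation}\label{eq:weights}
\begin{split}
 &\cM_j\in\cA_{j-1}\,,\qquad Q\cM_j,\;\cM_jQ\in\cA_{j+1}\qquad(j=0,1,2)\,,\\
 &\cM_*\in\cosh\tau\,\cA_1\,,\qquad Q\cM_*,\;\cM_*Q\in\cA_2\,.
\end{split}
\end{equation}
We first eliminate the components in the range of $1-\Pi$.

\begin{lem}\label{lem:schur}
Let $\cW:=\sum_{j=0}^3(-Q\cM)^j\,\Pi$. Then $\cW-\Pi\in\cA_1$. On polarised amplitudes, $\cL^\sharp\cW=\cK+\cE$ modulo $\cosh^\ell\tau\,\cA_2$, where
\begin{equation}\label{eq:E}
 \cE\;=\;-\fm_\theta D_\eta+\mathfrak b\,\eta^{-1}D_y+\cG\,\eta^{-1}+\ell\cosh\tau\;bD_t+\varpi(\tau)\,\sS\,\eta^{-2}D_y^3
\end{equation}
and
\begin{equation}\label{eq:bfrak}
 \mathfrak b\;=\;\sech\tau\,\big(\tanh\tau\;\fm_u+\tfrac12\sech\tau\;\fm_a\big)-(\tanh^2\tau+p)\,\fm_\theta\,.
\end{equation}
Here $\varpi$ is a scalar function, and $\cG$ is a formally symmetric differential operator in $\tau$ alone which preserves polarisation. The function $\varpi$ and the coefficients of $\cG$ are bounded together with all their derivatives.
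\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:weights}. Write $\equiv$ for equality modulo $\cosh^\ell\tau\,\cA_2$. Since $\sN\Pi=0$ and $k\sN Q=1-\Pi$,
\[
 \cL^\sharp\cW\;=\;\Pi\cM\sum_{j=0}^2(-Q\cM)^j\Pi+\cM(-Q\cM)^3\Pi\,.
\]
By \eqref{eq:weights} this gives
\[
 \cL^\sharp\cW\;\equiv\;\Pi\big(\cM-\cM_0Q\cM_0-\cM_0Q\cM_1-\cM_1Q\cM_0+\cM_0Q\cM_0Q\cM_0\big)\Pi\,.
\]
We go through the terms, using that $\eta^{-2}D_y^j\in\cA_2$ for $j\leqslant2$.

\emph{Terms without $Q$.} By \eqref{eq:flip}, $\Pi\cM_0\Pi=\cK$ and $\Pi\cM_*\Pi=\cosh\tau\,bD_t\,\Pi$.

In $\Pi\cM_1\Pi$ the anticommutator drops out, because $\sN\Pi=\Pi\sN=0$. Next, $\Pi\mathsf B\Pi=0$ and $[\hat u,\Pi]=\ii k^{-1}\Pi'$, while $\Pi'\Pi=-\frac14\sech\tau\,\sN\sN^\perp\Pi$. Hence $\Pi\mathsf B\hat u\Pi$ is a multiple of $\Pi\sN^\perp\sN\sN^\perp\Pi$, which vanishes by \eqref{eq:alg2}. What remains is $\Pi(M_u\hat u+M_\theta\hat\vartheta)\Pi$. By \eqref{eq:uhat} it equals
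\[
 -\fm_\theta D_\eta+\big(\sech\tau\tanh\tau\;\fm_u-(\tanh^2\tau+p)\,\fm_\theta\big)\eta^{-1}D_y
\]
plus $\eta^{-1}$ times a formally symmetric operator in $\tau$.

The term $\Pi\cM_2\Pi$ is $\eta^{-2}$ times a cubic polynomial in $D_y$. Its leading coefficient is a scalar function times $\sS$, because $\Pi\mathsf A\Pi=\tanh\tau\,\sS$. So it contributes only to $\varpi$.

\emph{Terms with one factor $Q$.} Since $\sN\sS=0$,
\[
 \sN\cM_0\Pi\;=\;\sN\big(\sech\tau\,\sS^\perp(D_y-\tfrac{\ii}{2})+M_0\big)\Pi\,.
\]
We use this identity, its adjoint, and $\sS^\perp\sN\sS^\perp=0$. They show that $-\Pi\cM_0Q\cM_0\Pi$ is the sum of $\eta^{-1}$ times a Hermitian matrix function and of
\[
 -\frac{\sech\tau}{4k}\,\Pi(\sS^\perp\sN M_0+M_0\sN\sS^\perp)\Pi\,D_y
 \;=\;\frac{\sech\tau}{4k}\,\Pi\,\ii[\sZ,M_0]\,\Pi\,D_y\;=\;\frac{\sech\tau}{2k}\,\fm_a\,D_y\,.
\]
Here we used the last identity in \eqref{eq:alg1}. This completes \eqref{eq:bfrak}.

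In $\Pi(\cM_0Q\cM_1+\cM_1Q\cM_0)\Pi$, the terms containing $M_u$ or $M_\theta$ lie in $\cA_2$. The rest is $\eta^{-2}$ times a cubic polynomial in $D_y$. Its leading coefficient is a scalar function times $\Pi(\sS^\perp\sN\sN^\perp+\sN^\perp\sN\sS^\perp)\Pi=-4\sS$. So it too contributes only to $\varpi$.

\emph{The term with two factors $Q$.} This is again $\eta^{-2}$ times a cubic polynomial in $D_y$. Its leading coefficient contains $\sS^\perp\sN\sS^\perp=0$, so the term lies in $\cA_2$.

All retained terms conserve both chiralities. They therefore preserve polarisation.
\end{proof}

The form $(z',z)\mapsto\langle\Phi_{z'},\cG\Phi_z\rangle$ on $\cV$ is Hermitian. By Lemma \ref{lem:zero}(iii) it has a normalised eigenvector $z$ with $P\Phi_z\neq0$. We fix such a $z$, call its eigenvalue $\gamma\in\R$, and write $\Phi:=\Phi_z$. We also set
\[
 I:=\int_\R\tanh^2\tau\,f_0^2\,\ud\tau\,,\qquad\Gamma:=\tfrac12\mu\cot\delta_*\,(1-q)\,I>0\,,\qquad m_0:=\int_\R\cosh\tau\,|\Phi|^2\,\ud\tau\,.
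\]
The last integral is finite because $\lambda>\frac12$.

Let $c(y,\eta,t)$ be a smooth scalar function. By a \emph{term of weight $n$ and decay $\lambda'$} we mean a function $F(\tau)\,\cO c$, where $F$ has decay $\lambda'$ and $\cO$ is a word of weight at least $n$. Both $F$ and $\cO$ are independent of $c$.

\begin{prop}\label{prop:transport}
Let $\frac12+\ell<\lambda'<\lambda$ and
\begin{equation}\label{eq:T}
 \cT\;:=\;\Gamma D_\eta+\gamma\,\eta^{-1}+\ell\,m_0\,bD_t\,.
\end{equation}
There is a linear map $c\mapsto\cU c$ such that
\begin{itemize}
 \item[(i)] $\cU c-\Phi c$ is a finite sum of terms of weight $1$ and decay $\lambda'-\ell$;
 \item[(ii)] $\cL^\sharp\cU c-\Phi\,\cT c$ is a finite sum of terms of weight $2$ and decay $\lambda'-2\ell$.
\end{itemize}
\end{prop}

\begin{proof}
We project the five terms of $\cE(\Phi c)$ onto the space $\{\Phi_{z'}:z'\in\cV\}$ in $L^2(\ud\tau)$. The matrices $\fm_\theta$ and $\mathfrak b$ act trivially on $\cV$. The two components of $\Phi$ have squared moduli $f_0^2$ and $4\nu^2\tanh^2\tau\,f_0^2$. By \eqref{eq:mder} and \eqref{eq:relations}, pointwise in $\tau$,
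\[
\begin{split}
 \langle\Phi,\fm_\theta\Phi\rangle&=-\tfrac12\mu\cot\delta_*\,(1-q)\tanh^2\tau\,f_0^2\,,\\
 \langle\Phi,\mathfrak b\,\Phi\rangle&=\tfrac12\mu\cot\delta_*\,\big((1-q)(1+p)-(3+q)\sech^2\tau\big)\tanh^2\tau\,f_0^2\,.
\end{split}
\]
The first line integrates to $-\Gamma$. For the second, the substitution $\tau\mapsto\tanh\tau$ gives, in terms of Euler's Beta function,
\[
 \frac1I\int_\R\sech^2\tau\,\tanh^2\tau\,f_0^2\,\ud\tau\;=\;\frac{\mathrm B(\frac32,\lambda+1)}{\mathrm B(\frac32,\lambda)}\;=\;\frac{2\lambda}{2\lambda+3}\,.
\]
So the second line integrates to zero, precisely because of the choice \eqref{eq:p} of $p$. The third and fourth terms of \eqref{eq:E} give the constants $\gamma$ and $m_0$. The fifth gives zero by Lemma \ref{lem:zero}(i).

Consequently
\[
 \cE(\Phi c)\;=\;\Phi\,\cT c+\sum_{j}G_j(\tau)\,\cO_jc\,.
\]
Here the $\cO_j$ are words of weight $1$; note that $\eta^{-2}D_y^3=(\eta^{-1}D_y)^2D_y$. The $G_j$ are polarised, orthogonal to all $\Phi_{z'}$, and have decay $\lambda'-\ell\in(0,\lambda)$. By Lemma \ref{lem:zero}(ii), $G_j=\cK F_j$ with $F_j$ of the same decay. We define
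\[
 \cU c\;:=\;\cW\Big(\Phi c-\sum_jF_j\,\cO_jc\Big).
\]
Both claims now follow from Lemma \ref{lem:schur}, since $\cK\Phi=0$ and $\cE\in\cosh^\ell\tau\,\cA_1$.
\end{proof}

\section{Remainder estimates}\label{sec:estimates}

Fix a real cut-off $\chi_0(u,\theta)\in C_0^\infty((-1,1)\times(0,\pi))$ which is even in $u$ and equals $1$ near $(0,\theta_*)$. Given $\varepsilon>0$, fix a smooth real cut-off $\chi_1(s)$ which equals $1$ for $R\leqslant\varepsilon/6$ and vanishes for $R\geqslant\varepsilon/3$. Both commute with $P$. On the support of $\chi_0\chi_1$ one has $2R\leqslant\rho\leqslant3R\leqslant\varepsilon$.

\begin{lem}\label{lem:cutoff}
Let $w$ be a smooth amplitude that vanishes for $(y,\eta)$ outside a compact subset of $\R\times(0,\infty)$. Then $PR^{1/2}\chi_0\chi_1w\in\cD(H)$, and
\begin{equation}\label{eq:cutoff}
 \big\|R^{-1/2}\big(\cL_\ell\,\chi_0\chi_1w-\chi_0\chi_1\cL^\sharp w\big)\big\|\;\lesssim\;\|\chi_1'w\|+\sum_B\|R^{-1/2}Bw\|\,.
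\end{equation}
The sum runs over the five operators $\hat u^4\xi,\;\hat u^4\eta,\;\hat u^3D_y,\;\hat u^2,\;\hat\vartheta^2$, all of which lie in $\cA_2$.
\end{lem}

\begin{proof}
By \eqref{eq:variables}, the variables $s$ and $\tau$ are bounded on the support of the amplitude $\chi_1w$. So it is smooth and compactly supported in $(s,\xi,\eta)$. Hence $\chi_0\chi_1w$ is smooth and supported in a compact set of non-collinear configurations.

The commutator $[\cL_\ell,\chi_0\chi_1]$ is a multiplication operator. It is bounded by a constant times $|\chi_1'|+u^2+\vartheta^2$, and $R\asymp1$ on the support of $\chi_1'$. Now use \eqref{eq:taylor} and Plancherel's theorem in $(u,\vartheta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flux}]
Take $\ell=0$ and $\frac12<\lambda'<\lambda$. Let $\iota$ be a smooth real function with $\iota(\eta)=0$ for $\eta\leqslant1$ and $\iota(\eta)=1$ for $\eta\geqslant2$. Put
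\[
 c_n=\chi(y)\,\eta^{-\ii\gamma/\Gamma}\big(\iota(\eta)-\iota(\eta/n)\big)\,,\qquad
 \psi_n=PR^{1/2}\chi_0\chi_1\,\cU c_n\,,
\]
and let $c_\infty$ be the pointwise limit of $c_n$. Then
\[
 \cT c_n=-\ii\Gamma\chi(y)\,\eta^{-\ii\gamma/\Gamma}\iota'(\eta)+e_n\,,\qquad
 e_n:=\ii\Gamma\chi(y)\,\eta^{-\ii\gamma/\Gamma}\,n^{-1}\iota'(\eta/n)\,.
\]
We define $E_n:=PR^{-1/2}\chi_0\chi_1\Phi e_n$ and $F_n:=H\psi_n-E_n$. Since $\|\Phi e_n\|\lesssim n^{-1/2}$, part (ii) holds.

All derivatives $D_y^j(\eta D_\eta)^{j'}c_n$ are bounded uniformly in $n$. A term of weight $j\geqslant0$ and decay $\lambda'$ is therefore $O(\eta^{-j}e^{-\lambda'|\tau|})$, uniformly in $n$, and is supported in $\{y\in\supp\chi,\;\eta\geqslant1\}$. On this set $R\asymp\eta^{-p}e^{|\tau|}$. On the support of $\chi_1'$ we have in addition $e^{|\tau|}\asymp\eta^p$.

We apply this to $\psi_n$, to the weight-$2$ terms in Proposition \ref{prop:transport}(ii) and in \eqref{eq:cutoff} (multiplied by $R^{-1/2}$), and to $\chi_1'\,\cU c_n$. Their squared norms are dominated, respectively, by
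\[
 \int_1^\infty\!\!\!\int_\R\eta^{-p}e^{(1-2\lambda')|\tau|}\,\ud\tau\,\ud\eta\,,\qquad
 \int_1^\infty\!\!\!\int_\R\eta^{p-4}e^{-(1+2\lambda')|\tau|}\,\ud\tau\,\ud\eta\,,\qquad
 \int_1^\infty\eta^{-2p\lambda'}\ud\eta\,.
\]
These integrals converge because $1<p<3$ and $\lambda'>\frac12$. For the difference $c_n-c_{n'}$ the same bounds hold with the integration restricted to $\eta\geqslant\min(n,n')$. Since $\beta_1+\beta_2$ is bounded, $\psi_n$ and $F_n$ are Cauchy sequences. This proves (i), with $\psi=PR^{1/2}\chi_0\chi_1\,\cU c_\infty$.

For (iii) we have $\langle\psi,E_n\rangle=\langle\chi_0^2\chi_1^2\,\cU c_\infty,\,P\Phi e_n\rangle$. Since $|1-\chi_0^2|\lesssim u^2+\vartheta^2$ and $(\hat u^2+\hat\vartheta^2)\,\cU c_\infty\in L^2$, replacing $\chi_0^2$ by $1$ changes this quantity by $O(n^{-1/2})$. What is left is an integral over $n\leqslant\eta\leqslant2n$. There $\cU c_\infty=\Phi c_\infty+O(n^{-1}e^{-\lambda'|\tau|})$, and $\chi_1\to1$ for fixed $(y,\tau)$. By dominated convergence and $\int\iota'=1$,
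\[
 \langle\psi,E_n\rangle\;\longrightarrow\;\ii\,\Gamma\,\|P\Phi\|^2\,\|\chi\|^2\,.
\]
Since $\Gamma\|P\Phi\|^2>0$, it remains to multiply all functions by a positive constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:packets}]
Take $\ell=1$, $\frac32<\lambda'<\lambda$ and $\varepsilon=1$, and recall that $\frac12<p<1$. The function
\[
 c(y,\eta,t)\;=\;\chi(y)\,\eta^{-\ii\gamma/\Gamma}\,f\Big(t-\frac{m_0\,e^y\,\eta^{1-p}}{\Gamma(1-p)}\Big)
\]
solves $\cT c=0$. For large $t$ we put $\Psi_{\chi,f}(t):=PR^{1/2}\chi_0\chi_1\,\cU c$. Property (ii) is immediate.

Let $n=t^{1/(1-p)}$. On the support of $c$ we have $\eta\asymp n$ and $R\asymp n^{-p}e^{|\tau|}$. For each $y$, the support in $\eta$ has length $O(n^p)$. Moreover,
\[
 |D_y^jD_\eta^{j'}D_t^{j''}c|\;\lesssim\;n^{j(1-p)-j'p}\,.
\]
Thus each operator in \eqref{eq:letters} contributes a factor $O(n^{-p})$, and $D_y$ contributes a factor $O(n^{1-p})$. Since $1-p<p$, a word $\cO$ of weight at least $j$ satisfies $\cO c=O(n^{-jp})$.

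The weight-$2$ terms in Proposition \ref{prop:transport}(ii) and in \eqref{eq:cutoff} have decay $\lambda'-2$. After multiplication by $R^{-1/2}$, their squared norms are bounded by a constant times
\[
 n^{p}\cdot n^{-4p}\cdot n^{p}\int_\R e^{(3-2\lambda')|\tau|}\,\ud\tau\;\lesssim\;n^{-2p}\,.
\]
On the support of $\chi_1'$ we have $e^{|\tau|}\asymp n^p$, and so
\[
 |\cU c|\;\lesssim\;e^{-\lambda'|\tau|}+n^{-p}e^{(1-\lambda')|\tau|}\;\lesssim\;n^{-p\lambda'}\,.
\]
Hence $\|\chi_1'\,\cU c\|^2\lesssim n^{p-2p\lambda'}\leqslant n^{-2p}$. Since $n^{-p}=t^{-p/(1-p)}$, this proves (i).

The same counting shows that $R^{1/2}(\cU c-\Phi c)$ and $R^{1/2}(\hat u^2+\hat\vartheta^2)\,\cU c$ have norm $O(n^{-p})$. Therefore $\Psi_{\chi,f}(t)=\chi_1R^{1/2}(P\Phi)\,c+o(1)$ in norm. Let $\tilde c$ be built from $\tilde\chi$ and $\tilde f$. Taking the argument of $f$ as integration variable, we find for large $t$
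\[
 \iint b\,\overline{c}\,\tilde c\;\ud y\,\ud\eta\;=\;\frac{\Gamma}{m_0}\,\langle\chi,\tilde\chi\rangle\langle f,\tilde f\rangle\,.
\]
The squared norm of $R^{1/2}(P\Phi)c$ on $\{R>Kn^{-p}\}$ is thus bounded by a constant times the integral of $\cosh\tau\,|P\Phi|^2$ over $\{\cosh\tau\gtrsim K\}$. This tends to zero as $K\to\infty$. It proves (iv), and it also shows that $\chi_1$ can be omitted in the limit. Hence (iii) holds up to the positive factor $\Gamma m_0^{-1}\int\cosh\tau\,|P\Phi|^2\,\ud\tau$, which we absorb into the normalisation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
The value of $p$ played no role in \eqref{eq:variables}--\eqref{eq:exchange}, in the definition of $\cL^\sharp$, or in Lemma \ref{lem:cutoff}. In this proof we use them with $p$ replaced by $0$, with $\ell=1$, and with functions independent of $t$. Thus $R=e^y\cosh\tau$.

Let $\iota$ be as above, let $L>1$, and put $\chi_L(\tau)=1-\iota(|\tau|-L)$. Choose non-zero functions $f\in C_0^\infty(1,2)$ and $\chi\in C_0^\infty(\R)$, with $e^{y+2}<\varepsilon/6$ on $\supp\chi$. Define
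\[
 w_0=\chi_L(\tau)\,\Phi(\tau)\,\chi(y+L)\,n^{-1/2}f(\eta/n)\,,\qquad w=w_0-Q\cM w_0\,,\qquad\psi=PR^{1/2}\chi_0w\,.
\]
Then $\chi_1=1$ on the support of $w$. So $\psi\in\cD(H)$, and $\psi$ is supported in $\{\rho\leqslant\varepsilon\}$.

Keep $L$ fixed and let $n\to\infty$. The functions $Q\cM w_0$, $\cM Q\cM w_0$, $\cM_1w_0$, $\cM_2w_0$, and the functions $Bw$ in \eqref{eq:cutoff}, all have norm $O(n^{-1})$. By \eqref{eq:flip} and $\cK\Phi=0$,
\[
 \cL^\sharp w\;=\;\Pi\cM w_0-\cM Q\cM w_0\;=\;-\ii\chi_L'\,\sS\Phi\;\chi(y+L)\,n^{-1/2}f(\eta/n)+O(n^{-1})\,.
\]
On the support of the first term, $R\asymp1$ uniformly in $L$. On the support of $w_0$ we have $R\gtrsim e^{-L}$. Since $P\Phi\neq0$, we obtain for large $L$
\[
 \limsup_{n\to\infty}\|H\psi\|^2\;\lesssim\;e^{-2\lambda L}\,,\qquad
 \lim_{n\to\infty}\|\psi\|^2\;=\;\|R^{1/2}Pw_0\|^2\;\gtrsim\;e^{-L}\,,
\]
with constants independent of $L$. Because $\lambda>\frac12$, the ratio $\|H\psi\|/\|\psi\|$ is smaller than $\varepsilon$ if first $L$ and then $n$ is chosen large.
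\end{proof}

\section{Concluding remarks}

For one electron, a realisation is fixed by finitely many boundary parameters, and $h_D$ provides the origin from which they are measured \cite{GM}. By Theorem \ref{thm:deficiency}, both features are lost throughout the critical regime once the Coulomb-Breit interaction is switched on. The parameter space is infinite-dimensional, and finiteness of the energy selects no point in it. As $\kappa\downarrow0$, the threshold $p=1$ tends to the one-electron threshold $\nu=\frac{\sqrt3}{2}$. The two mechanisms are nevertheless different. The one-electron deficiency lives in the lowest partial waves, whereas ours is carried by angular momenta that tend to infinity.

Several general ideas used here are not new. The kernel of the free two-body symbol, and the Schur complement relative to it, are central in \cite{DO}. The iteration in Section \ref{sec:transport} follows the usual pattern of adiabatic perturbation theory \cite{Teufel}. For scalar operators on the circle, it is shown in \cite{CdVLB,Taira} that a flow which reaches infinite momentum in finite time destroys essential self-adjointness. In our case the flow of the principal symbol is free motion. The incomplete flow appears only at the next orders, after projection onto the zero mode of Lemma \ref{lem:zero}.

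We close with the limits of the results. The conditions $Z\geqslant49$, $Z\geqslant84$ and $Z\geqslant119$ are sufficient, and we do not claim that they are necessary. In particular we do not prove that $H$ is essentially self-adjoint for $Z\leqslant118$. The Breit term is essential: for the pure Coulomb interaction the two diagonal entries in \eqref{eq:K} would be equal, and there would be no decaying zero mode. Finally, the collapsing states are built from one positive and one negative kinetic energy. The theorems therefore do not concern no-pair Hamiltonians, nor the stability of actual ions. They give a rigorous reason, different from the continuum dissolution of \cite{BR}, why the Breit interaction should not be used without projections for heavy point nuclei.

\end{document}
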